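\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U_q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bw}{\mathbf w}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Weyl modules and partially symmetric polynomials]
{Weyl modules for quantum affine $sl_2$\\ and partially symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}
\maketitle

\section{Introduction}

To every integral weight of a symmetrizable Kac--Moody algebra, Kashiwara \cite{K} attached an integrable module for the quantized enveloping algebra, generated by an extremal vector. For affine $sl_2$ and weights of level zero, these are the Weyl modules $W_q(m)$, $m\ge0$, of Chari and Pressley \cite{CP1}; see \cite[Section 2]{N} for the comparison. The ring $A$ of symmetric Laurent polynomials in $m$ variables acts on $W_q(m)$ on the right. The main theorem of \cite{CP2} identifies $W_q(m)$ with the space $S$ of $q$-symmetric tensors in $(V\ot\mathbb C(q)[t,t^{-1}])^{\ot m}$, where $V$ is two-dimensional. In particular, $W_q(m)$ is a free $A$-module of rank $2^m$.

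The proof in \cite{CP2} is a reduction to the case $q=1$, which was treated in \cite{CP1}. It finds the dimension of the fibre at each maximal ideal of $A$, using lattices over finite extensions of $\mathbb C[q,q^{-1}]$ and tensor products of evaluation modules, and then applies Nakayama's lemma. Feigin and Loktev \cite{FL} later gave a short proof for $q=1$ by comparing PBW monomials, but the passage to general $q$ is then still to be made. Nakajima \cite{N} embedded the Weyl modules of all simply-laced types in tensor products by means of crystal bases.

In this paper we prove the theorem directly over $\mathbb C(q)$, with no specialization, no choice of basis and no count of dimensions. Write $W_q(m)=M/N$, where $M$ is defined by the highest weight relations alone. For each weight $m-2r$ we consider three maps
\[
A[z_1^{\pm1},\dots,z_r^{\pm1}]^{\Sigma_r}\longrightarrow M_{m-2r}\longrightarrow S_{m-2r}\longrightarrow
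\mathbb C(q)[t_1^{\pm1},\dots,t_m^{\pm1}]^{\Sigma_r\times\Sigma_{m-r}}.
\]
The first turns monomials into products of lowering operators, and is surjective. The last reads off one coefficient of a tensor, and is injective. The composite is a non-zero multiple of the substitution $z_j\mapsto t_j$. This substitution is onto, and the standard generators of its kernel are defining relations of $W_q(m)$. The theorem follows.

The individual ingredients have precedents. Encoding products of Drinfeld generators by polynomials is the idea behind the shuffle algebras of Feigin and Odesskii (see \cite{Ne}), and our use of the symmetrizer is modelled on \cite[Section 1.3]{KMS}. Symmetric tensors are described by partially symmetric polynomials in \cite{RSTV} for current algebras and in \cite{GRTV} for Yangians, and the geometric background is \cite{GV}. These are the closest antecedents of Lemma \ref{lemS}. Lemma \ref{grass} is the usual presentation of the equivariant $K$-theory of a Grassmannian. Our contribution is to match that presentation with the defining relations of $W_q(m)$.

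We use no result of \cite{CP1} or \cite{CP2}. Apart from classical facts on symmetric polynomials, we quote only Drinfeld's presentation and the Hecke algebra action of \cite{KMS}, both of which are needed to state the theorem. One normalization in \cite{CP2} has to be corrected; see Remark \ref{norm}.

\section{Preliminaries and two standard lemmas}

Put $\F=\mathbb C(q)$, $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $[r]!=[1][2]\cdots[r]$. The quantum loop algebra $\U$ of $sl_2$ is generated over $\F$ by commuting elements $K^{\pm1}$, $h_k$ ($k\ne0$) and by elements $x_k^\pm$ ($k\in\Z$), subject to
\begin{gather}
Kx_l^\pm K^{-1}=q^{\pm2}x_l^\pm,\quad
[h_k,x_l^\pm]=\pm\frac{[2k]}{k}x_{k+l}^\pm,\quad
[x_k^+,x_l^-]=\frac{\psi^+_{k+l}-\psi^-_{k+l}}{q-q^{-1}},\label{rel}\\
x_{k+1}^\pm x_l^\pm-q^{\pm2}x_l^\pm x_{k+1}^\pm=q^{\pm2}x_k^\pm x_{l+1}^\pm-x_{l+1}^\pm x_k^\pm.\label{quad}
\end{gather}
Here $\psi^\pm_{\mp k}=0$ for $k>0$, and
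\[
\sum_{k\ge0}\psi^\pm_{\pm k}u^k=K^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{k\ge1}h_{\pm k}u^k\Big).
\]
Let $\U(0)$ be the subalgebra generated by the $h_k$. If $Y$ is a $\U$-module, $Y_n$ denotes the $q^n$-eigenspace of $K$. We grade $\U$ by $\deg x_k^\pm=\deg h_k=k$. The extended algebra $\U^e$ has a further generator $D$, which acts on a graded module as $q^{\deg}$. All our modules and maps are graded, with $\deg t_i=\deg z_j=1$, so $D$ needs no further attention.

The Chevalley generators are $E_1=x_0^+$, $F_1=x_0^-$, $E_0=x_1^-K^{-1}$, $F_0=Kx_{-1}^+$ and $K_1=K_0^{-1}=K$ (see \cite{B}). We use the comultiplication of \cite{KMS}, for which $\Delta K=K\ot K$ and
\begin{align*}
\Delta x_0^+&=x_0^+\ot K+1\ot x_0^+,&\Delta x_0^-&=x_0^-\ot1+K^{-1}\ot x_0^-,\\
\Delta x_{-1}^+&=x_{-1}^+\ot K^{-1}+1\ot x_{-1}^+,&\Delta x_1^-&=x_1^-\ot1+K\ot x_1^-.
\end{align*}
Let $\cF^j\subset\U\ot\U$ be the span of the $x\ot y$ such that $KxK^{-1}=q^{2i}x$ for some $i\ge j$. Thus $\cF^i\cF^j\subset\cF^{i+j}$. The next lemma is well known (cf.\ \cite{D}). We include a proof because conventions vary.

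\begin{lem}\label{tri}
For all $k\neq0$, we have $\Delta h_k\equiv h_k\ot1+1\ot h_k \pmod{\cF^1}$.
\end{lem}

\begin{proof}
From $h_1=K^{-1}[x_0^+,x_1^-]$ we get
\[
\Delta h_1=h_1\ot1+1\ot h_1-(q^2-q^{-2})\,x_0^+\ot x_1^-.
\]
Since $[2]x_{k+1}^+=[h_1,x_k^+]$, induction on $k\ge0$ gives
\[
\Delta x_k^+\equiv1\ot x_k^++\sum_{j=0}^kx_{k-j}^+\ot\psi_j^+\pmod{\cF^2}.
\]
Commuting this with $\Delta x_0^-$ gives $\Delta\psi_k^+\equiv\sum_{j=0}^k\psi_{k-j}^+\ot\psi_j^+\pmod{\cF^1}$. Taking logarithms proves the lemma for $k>0$. For $k<0$, apply the $\mathbb C$-algebra involution $q\mapsto q^{-1}$, $K\mapsto K^{-1}$, $h_k\mapsto h_{-k}$, $x_k^\pm\mapsto x^\pm_{\mp1-k}$, which commutes with $\Delta$ and preserves $\cF^1$.
\end{proof}

Fix $m\ge1$; for $m=0$ both modules in the theorem are just $\F$. Set
\begin{gather*}
\cP_m=\F[t_1^{\pm1},\dots,t_m^{\pm1}],\qquad A=\cP_m^{\Sigma_m},\\
R_r=\cP_m^{\Sigma_r\times\Sigma_{m-r}},\qquad B_r=A[z_1^{\pm1},\dots,z_r^{\pm1}]^{\Sigma_r},
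\end{gather*}
where $\Sigma_r$ permutes the $z_j$ in the definition of $B_r$. We write $e_j$ for the elementary symmetric polynomials and $p_k$ ($k\in\Z\setminus\{0\}$) for the power sums. In any finite set of variables, the $p_k$ generate the algebra of symmetric Laurent polynomials.

Let $\rho_r:B_r\to R_r$ be the $A$-algebra homomorphism given by $z_j\mapsto t_j$. If $r>m$, we put $R_r=0$ and $\rho_r=0$. Define $g_n\in B_r$ by
\[
\sum_{n}g_nu^n=\frac{\prod_{i=1}^m(1-t_iu)}{\prod_{j=1}^r(1-z_ju)}\in B_r[[u]].
\]

\begin{lem}\label{grass}\hfill
\begin{enumerate}
\item[(i)] The map $\rho_r$ is onto, and its kernel is generated by the $g_n$ with $n>m-r$.
\item[(ii)] The $A$-module $R_r$ is free of rank $\binom mr$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $J$ be the ideal generated by these $g_n$. If $r>m$, it contains $g_0=1$, so assume that $r\le m$. Then $\rho_r$ takes $\sum g_nu^n$ to $\prod_{i>r}(1-t_iu)$, and so kills $J$. Modulo $J$ we have
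\[
\prod_{i=1}^m(1-t_iu)=\prod_{j=1}^r(1-z_ju)\cdot\sum_{n=0}^{m-r}g_nu^n.
\]
Comparing coefficients, we see that $g_{m-r}$ is a unit in $B_r/J$, and that $B_r/J$ is generated over $\F$ by $e_1(z),\dots,e_r(z)^{\pm1}$ and $g_1,\dots,g_{m-r}^{\pm1}$. Up to sign, $\rho_r$ takes the $e_j(z)$ and these $g_n$ to the elementary symmetric polynomials in $t_1,\dots,t_r$ and in $t_{r+1},\dots,t_m$. These are algebraically independent, and they generate $R_r$ once the top one of each family is inverted. Hence $B_r/J\cong R_r$.

(ii) It is classical that $\F[t_1,\dots,t_m]$ is free of rank $m!$ over its $\Sigma_m$-invariants, and of rank $r!(m-r)!$ over its $\Sigma_r\times\Sigma_{m-r}$-invariants. As a module over the first ring of invariants, the second is a graded direct summand of $\F[t_1,\dots,t_m]$. It is therefore free, of rank $\binom mr$. Now invert $e_m(t)$.
\end{proof}

\section{The modules $W_q(m)$}

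We now define the two modules, state the theorem, and reduce it to one lemma about each of them. Set
\begin{gather}
\Lambda^\pm(u)=\sum_{k\ge0}\Lambda_{\pm k}u^k=\exp\Big(-\sum_{k\ge1}\frac{q^{\pm k}h_{\pm k}}{[k]}u^k\Big),\label{Lambda}\\
\tilde X^-(u)=\sum_{k\in\Z}x_k^-u^{k+1},\qquad X_0^-(u)=\sum_{k\ge0}x_k^-u^{k+1}.\notag
\end{gather}
A subscript $s$ on a series denotes its coefficient of $u^s$.

Let $M$ be the $\U$-module generated by a vector $w$ with the relations
\begin{equation}\label{hw}
\begin{gathered}
x_k^+w=0\ \ (k\in\Z),\qquad Kw=q^mw,\\
\Lambda_kw=0\ \ (|k|>m),\qquad\Lambda_m\Lambda_{-k}w=\Lambda_{m-k}w\ \ (1\le k\le m).
\end{gathered}
\end{equation}
For $h\in\U(0)$ the vector $hw$ satisfies the same relations, so $(xw)h=xhw$ defines a right action of $\U(0)$ on $M$. In this action $\Lambda_m$ is invertible. We can therefore make $M$ a $(\U,A)$-bimodule by letting $(-1)^je_j(t)$ act as $\Lambda_j$. The second line of \eqref{hw} then says that $\Lambda^\pm(u)w=w\prod_i(1-t_i^{\pm1}u)$, or equivalently that
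\begin{equation}\label{ak}
h_kw=wa_k,\qquad\text{where}\quad a_k=\frac{q^{-k}[k]}{k}\,p_k(t)\in A\quad(k\ne0).
\end{equation}
In particular, $\U(0)$ and $A$ act on the right by the same set of operators.

\begin{defn}[\cite{CP2}]
The Weyl module is $W_q(m)=M/N$, where $N$ is the sub-bimodule generated by the vectors
\begin{equation}\label{gens}
\big(\tilde X^-(u)\Lambda^+(u)\big)_sw\ \ (s\in\Z),\qquad
\big(X_0^-(u)^r\Lambda^+(u)\big)_sw\ \ (r\ge1,\ s>m).
\end{equation}
\end{defn}

\begin{rem}\label{norm}
The factor $q^{\pm k}$ in \eqref{Lambda} is missing from the arXiv text of \cite{CP2}, but it is forced. Replace it by $c^{\pm k}$, with $c\in\F^\times$, and take $m=1$. Applying $x_0^+$ to the relation $(x_1^-+x_0^-\Lambda_1)w=0$ gives $(q-c)h_1w=0$. Since $\Lambda_1=-ch_1$ acts invertibly on the right, $W_q(1)$ would be zero unless $c=q$.
\end{rem}

Let $L$ be the free $\F[t^{\pm1}]$-module with basis $v_+,v_-$. The algebra $\U$ acts on it $\F[t^{\pm1}]$-linearly by
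\[
Kv_\pm=q^{\pm1}v_\pm,\quad x_k^\pm v_\pm=0,\quad x_k^\pm v_\mp=v_\pm t^k,\quad
h_kv_\pm=\pm\frac{q^{\mp k}[k]}{k}v_\pm t^k.
\]
Then $L^{\ot m}$ is a $(\U,\cP_m)$-bimodule. It has a $\cP_m$-basis $v_\ep=v_{\ep_1}\ot\cdots\ot v_{\ep_m}$ indexed by sequences of signs.

The Hecke algebra $\cH_m$ has generators $T_1,\dots,T_{m-1}$, subject to the braid relations and $(T_i+1)(T_i-q^2)=0$. Let $\sigma_i=(i,i+1)$, and for $f\in\cP_m$ put $\partial_if=(f-f^{\sigma_i})/(t_i-t_{i+1})$.

\begin{prop}[{\cite[Section 1.2]{KMS}}]\label{hecke}
The following formulas define a right action of $\cH_m$ on $L^{\ot m}$, which commutes with $\U$ and with $A$:
\[
(v_\ep f)T_i=\begin{cases}
-v_\ep f+v_\ep\,(q^2t_i-t_{i+1})\,\partial_if&\text{if }\ep_i=\ep_{i+1},\\
-q\,v_{\ep\sigma_i}f^{\sigma_i}+(q^2-1)\,v_\ep\,\partial_i(t_if)&\text{if }(\ep_i,\ep_{i+1})=(+,-),\\
-q\,v_{\ep\sigma_i}f^{\sigma_i}+(q^2-1)\,v_\ep\,t_i\,\partial_if&\text{if }(\ep_i,\ep_{i+1})=(-,+).
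\end{cases}
\]
\end{prop}

\noindent(The variables of \cite{KMS} are the $q^{-1}t_i$. This rescaling leaves the formulas unchanged.)

The symmetrizer is
\[
\cS^{(m)}=\frac1{[m]!}\sum_{\sigma\in\Sigma_m}(-q^{-2})^{\ell(\sigma)}T_\sigma,
\]
where $T_\sigma$ is the product of the $T_i$ along a reduced word for $\sigma$. It has $1-q^{-2}T_i$ as a right factor, so $\cS^{(m)}T_i=-\cS^{(m)}$. Moreover, the character $T_i\mapsto-1$ takes $\cS^{(m)}$ to the non-zero scalar $q^{-m(m-1)/2}$. Its image in $L^{\ot m}$ is therefore the sub-bimodule
\[
S=\operatorname{im}\cS^{(m)}=\{y\in L^{\ot m}:yT_i=-y\text{ for all }i\}.
\]
This contains $\bw=v_+^{\ot m}$. We can now state \cite[Theorem 2]{CP2}.

\begin{thm}\label{main}
The assignment $w\mapsto\bw$ defines an isomorphism $\eta_m:W_q(m)\to S$ of left $\U^e$-modules and right $A$-modules. In particular, $W_q(m)$ is a free $A$-module of rank $2^m$.
\end{thm}

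For $r\ge0$, define an $A$-linear map
\[
\phi_r:A[z_1^{\pm1},\dots,z_r^{\pm1}]\to M,\qquad
z_1^{k_1}\cdots z_r^{k_r}\mapsto x_{k_1}^-\cdots x_{k_r}^-w.
\]
For $y\in S_{m-2r}$, let $c_r(y)\in\cP_m$ be the coefficient of $v_-^{\ot r}\ot v_+^{\ot(m-r)}$ in $y$. If $r>m$, then $S_{m-2r}=0$ and we put $c_r=0$. Finally, set
\[
H_k=a_k-\frac{[2k]}{k}\,p_k(z)\in B_r\qquad(k\ne0).
\]
The $H_k$ generate $B_r$ as an $A$-algebra, because the $p_k(z)$ do.

\begin{lem}\label{lemM}\hfill
\begin{enumerate}
\item[(i)] We have $M=\bigoplus_{r\ge0}M_{m-2r}$ and $M_{m-2r}=\phi_r(B_r)$.
\item[(ii)] We have $h_k\phi_r(f)=\phi_r(H_kf)$ for all $f\in B_r$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lemS}
Let $0\le r\le m$.
\begin{enumerate}
\item[(i)] The map $c_r$ takes $S_{m-2r}$ injectively into $R_r$.
\item[(ii)] We have $c_r(h_ky)=\rho_r(H_k)c_r(y)$ for all $y\in S_{m-2r}$, and $c_r((x_0^-)^r\bw)=[r]!$.
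\end{enumerate}
\end{lem}

Both lemmas are proved in Section 4.

\begin{proof}[Proof of Theorem \ref{main}]
The vector $\bw$ has the largest weight in $S$, so it is killed by the $x_k^+$. Lemma \ref{lemS} with $r=0$ gives $h_k\bw=\bw a_k$. Hence $\bw$ satisfies \eqref{hw} and \eqref{ak}, and there is a bimodule map $\eta:M\to S$ with $\eta(w)=\bw$. We claim that
\begin{equation}\label{key}
c_r\,\eta\,\phi_r(f)=[r]!\,\rho_r(f)\qquad(f\in B_r).
\end{equation}
Indeed, the $f$ for which this holds form an $A$-submodule of $B_r$. By part (ii) of the two lemmas, it contains $1$ and is stable under multiplication by the $H_k$. So it is all of $B_r$.

Now $\rho_r$ is onto $R_r$, and $c_r$ is injective. Therefore \eqref{key} shows that $c_r:S_{m-2r}\to R_r$ is bijective and that $\eta$ is surjective. Together with Lemma \ref{lemM}(i), it also gives
\[
\ker\eta=\bigoplus_{r\ge0}\phi_r(\ker\rho_r).
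\]

It remains to see that this is $N$. Since $\Lambda^+(u)w=w\prod_i(1-t_iu)$, the vectors \eqref{gens} are, respectively,
\[
\phi_1\Big(z_1^{s-1}\prod_{i=1}^m(1-t_iz_1^{-1})\Big)\ \ (s\in\Z),\qquad
\phi_r(g_{s-r})\ \ (r\ge1,\ s>m).
\]
The arguments here lie in $\ker\rho_1$ and $\ker\rho_r$, so $N\subset\ker\eta$. Conversely, by Lemma \ref{lemM}(ii), the set $\{f\in B_r:\phi_r(f)\in N\}$ is an ideal of $B_r$. It contains the $g_n$ with $n>m-r$ (for $r=0$ these vanish). By Lemma \ref{grass}(i), it contains $\ker\rho_r$.

Thus $\ker\eta=N$, and $W_q(m)\cong S$. As an $A$-module, $S\cong\bigoplus_{r=0}^mR_r$, which is free of rank $\sum_r\binom mr=2^m$ by Lemma \ref{grass}(ii).
\end{proof}

\section{Proof of Lemmas \ref{lemM} and \ref{lemS}}

\begin{proof}[Proof of Lemma \ref{lemM}]
Part (ii) is immediate from $[h_k,x_l^-]=-\frac{[2k]}{k}x_{k+l}^-$ and \eqref{ak}.

For (i), the relations \eqref{rel} let us move every $x_k^-$ to the left and every $x_k^+$ to the right in any product of generators. Hence $M$ is the sum of the images of the $\phi_r$, and the image of $\phi_r$ is $M_{m-2r}$. We must show that symmetric polynomials already give the whole image.

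Relation \eqref{quad} says that $\phi_r$ kills the product of
\[
(q^2z_i-z_{i+1})(z_i^kz_{i+1}^l+z_i^lz_{i+1}^k)
\]
with any monomial in the other variables. So $\phi_r$ kills $(q^2z_i-z_{i+1})f$ whenever $f$ is symmetric in $z_i$ and $z_{i+1}$. Apply Proposition \ref{hecke} with $r$ factors, variables $z_j$, and all signs equal to $+$. It shows that
\[
fT_i=-f+(q^2z_i-z_{i+1})\,\partial_if
\]
defines an action of $\cH_r$ on $\F[z_1^{\pm1},\dots,z_r^{\pm1}]$, which we extend $A$-linearly. Since $\partial_if$ is symmetric in $z_i$ and $z_{i+1}$, we have $\phi_r(fT_i)=-\phi_r(f)$ for every $f$. Consequently $f'=f\cS^{(r)}$ satisfies
\[
\phi_r(f')=q^{-r(r-1)/2}\phi_r(f).
\]
But $f'T_i=-f'$ for all $i$, which means that $\partial_if'=0$ for all $i$. So $f'\in B_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemS}]
(i) Write $y=\sum_\ep v_\ep y_\ep\in S_{m-2r}$, the sum being over the sequences with $r$ minus signs. Consider the coefficient of $v_\ep$ in the equation $y(T_i+1)=0$. If $\ep_i=\ep_{i+1}$, it gives $\partial_iy_\ep=0$. This shows that $c_r(y)\in R_r$. If $\ep_i\ne\ep_{i+1}$, it gives
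\[
q\,(y_{\ep\sigma_i})^{\sigma_i}=y_\ep+(q^2-1)\,\partial_i(t_iy_\ep)\quad\text{or}\quad
q\,(y_{\ep\sigma_i})^{\sigma_i}=y_\ep+(q^2-1)\,t_i\,\partial_iy_\ep.
\]
In either case, $y_\ep=0$ implies $y_{\ep\sigma_i}=0$. Any two of our sequences are connected by adjacent transpositions, so $c_r(y)=0$ implies $y=0$.

(ii) Order the sequences lexicographically, with $-$ before $+$. Apply Lemma \ref{tri} to $L\ot L^{\ot(m-1)}$ and use induction on $m$. This gives
\[
h_kv_\ep\in v_\ep\,\frac{[k]}{k}\Big(q^{-k}\sum_{\ep_i=+}t_i^k-q^k\sum_{\ep_i=-}t_i^k\Big)+\sum_{\ep'>\ep}v_{\ep'}\cP_m.
\]
The first sequence with $r$ minus signs is $(-,\dots,-,+,\dots,+)$. Hence $c_r(h_ky)$ is $c_r(y)$ multiplied by
\[
\frac{[k]}{k}\Big(q^{-k}\sum_{i>r}t_i^k-q^k\sum_{i\le r}t_i^k\Big)
=a_k-\frac{[2k]}{k}\sum_{i\le r}t_i^k=\rho_r(H_k).
\]

Finally, $x_0^-$ acts on $L^{\ot m}$ as $\sum_i(K^{-1})^{\ot(i-1)}\ot x_0^-\ot1^{\ot(m-i)}$. So $c_r((x_0^-)^r\bw)$ is a sum over the $r!$ orders in which the first $r$ factors can be lowered. A pair $i<j\le r$ contributes a factor $q$ if the $i$th factor is lowered before the $j$th, and $q^{-1}$ otherwise. The sum is $[r]!$.
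\end{proof}

\section{Consequences and the general case}

In \cite{CP2} the dimension of the finite-dimensional Weyl modules is the main step towards the theorem. Here it is a consequence, as is a description of each weight space.

\begin{cor}\hfill
\begin{enumerate}
\item[(i)] If $\mathfrak m$ is a maximal ideal of $A$ and $d=\dim_\F A/\mathfrak m$, then $W_q(m)/W_q(m)\mathfrak m$ has dimension $2^md$ over $\F$.
\item[(ii)] For $0\le r\le m$, the operators given by the left and right actions of $\U(0)$ on $W_q(m)_{m-2r}$ generate an algebra isomorphic to $R_r$. The weight space is free of rank one over this algebra, with generator $(x_0^-)^rw$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from freeness. For (ii), $\phi_r$ induces an $A$-linear isomorphism $B_r/\ker\rho_r\to W_q(m)_{m-2r}$ that takes $1$ to $(x_0^-)^rw$. Under it, $h_k$ acts on the left as multiplication by $H_k$.
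\end{proof}

The only functions of $q$ by which we have divided are $q$, $q-q^{-1}$ and the $[k]$ with $k\ne0$. The same proof therefore works over $\mathbb C$ when $q$ is a non-zero complex number that is not a root of unity.

The argument relies on there being a single family of lowering operators $x_k^-$, and we make no claim about the conjecture in higher rank that ends \cite{CP2}. For Weyl modules of higher rank, see \cite{N}.

\end{document}
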